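\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\atanh}{arctanh}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Exponentially slow mixing of the Ising anti-ferromagnet on random regular graphs beyond the Kesten--Stigum threshold}
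\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Glauber dynamics for the zero-field anti-ferromagnetic Ising model on a random $d$-regular graph needs $e^{\Omega(n)}$ steps to mix, for every $d\geq3$ and every $\beta$ with $(d-1)\tanh^2\beta>1$. The same holds for every local Markov chain. This is the whole range in which torpid mixing is expected. The earlier bound of Mikulincer and Sohn required $d$ large and $\beta\geq C/\sqrt d$ with a large constant $C$.

The proof uses neither gapped states nor a Parisi-type formula. We find rare subtrees of the graph on which belief propagation acts as a reliable circuit and distinguishes a state from all its neighbors. Switching the edges of these subtrees shows that, if there were no bottleneck, the free energy could not lie below the replica symmetric bound. We also prove that it lies strictly below that bound throughout the low temperature phase.
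\end{abstract}

\section{Introduction}
In this paper we study how slowly local Markov chains mix for the Ising anti-ferromagnet on a random regular graph. For a graph $G$ on $n$ vertices and an inverse temperature $\beta>0$, put $\theta=\tanh\beta$ and
\[
W_G(\sigma)=\prod_{uv\in E(G)}(1-\theta\sigma_u\sigma_v),\qquad Z_G=2^{-n}\sum_{\sigma\in\{\pm1\}^n}W_G(\sigma),\qquad \mu_G(\sigma)=\frac{W_G(\sigma)}{2^nZ_G}.
\]
Thus $\mu_G(\sigma)\propto\exp(-\beta\sum_{uv}\sigma_u\sigma_v)$. One step of Glauber dynamics resamples a uniformly chosen spin given the others. We write $t_{\rm mix}$ for the time a chain needs, from its worst initial state, to come within total variation distance $1/4$ of $\mu_G$.

On a random $d$-regular graph the model has a phase transition at the \emph{Kesten--Stigum threshold} $(d-1)\theta^2=1$ \cite{CLMS22}. It is a long-standing conjecture that this point also separates rapid from torpid mixing; see the discussion in \cite{BHLLR26}. Below the threshold, the partition function can be approximated in polynomial time \cite{BHLLR26,CWZ26}, and Glauber dynamics is known to mix in $O(n\log n)$ steps when $\beta$ is a small multiple of $1/\sqrt d$ \cite{AKV24,MS25}. Above it, Mikulincer and Sohn \cite{MS25} proved an exponential lower bound when $d$ and $\beta\sqrt d$ both exceed large constants.

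Our main result proves the low temperature half of the conjecture in every degree. For $A\subset\{\pm1\}^n$, let $\partial_\eta A$ be the set of configurations outside $A$ at Hamming distance at most $\eta n$ from $A$.

\begin{theorem}\label{thm:main}
Let $d\geq3$ and $(d-1)\tanh^2\beta>1$. There are $c,\eta>0$ such that the following holds for all large $n$ with $dn$ even. With probability at least $1-e^{-cn}$ over a uniformly random $d$-regular graph $G$, there is a nonempty set $A$ with
\[
\mu_G(A)\leq\tfrac12\qquad\text{and}\qquad\mu_G(\partial_\eta A)\leq e^{-cn}\mu_G(A).
\]
Consequently, every Markov chain with stationary law $\mu_G$ that changes at most $\eta n$ spins per step has $t_{\rm mix}\geq e^{cn}/4$. In particular this holds for Glauber dynamics.
\end{theorem}

The consequence is the usual bottleneck bound \cite[Chapter 7]{LP17}. In the normalization of \cite{MS25}, our hypothesis reads $\tanh(2\beta)>1/\sqrt{d-1}$. The proof is by contradiction and gives no explicit value of $c$. We do not prove rapid mixing below the threshold.

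The Kesten--Stigum condition enters through a statement about the free energy. The limit $F=\lim n^{-1}\E\log Z_G$ exists by \cite{BGT13}. For a probability measure $\pi$ on $[-1,1]$ and i.i.d.\ $y_i\sim\pi$, the replica symmetric functional is
\[
\cB(\pi)=\E\log z(y_1,\dots,y_d)-\frac d2\,\E\log(1-\theta y_1y_2),\qquad z(y_1,\dots,y_j)=\frac12\sum_{s=\pm1}\prod_{i\leq j}(1-\theta sy_i).
\]
It is known that $F<\cB(\delta_0)=0$ beyond the threshold \cite{CLMS22}. We need to exclude all replica symmetric solutions.

\begin{theorem}\label{thm:RS}
If $d\geq3$ and $(d-1)\theta^2>1$, then $F<\cB_\star:=\min_\pi\cB(\pi)<0$.
\end{theorem}

\subsection{Components of the proof}
Suppose there is no bottleneck. Call a set of configurations near-optimal if its Gibbs mass is $e^{-o(n)}$. Then every shell around a near-optimal state is near-optimal as well.

\medskip\noindent\textbf{Tilting toward a barrier.} We weight each state by its mass, and by a large power $a$ of the ratio between its mass and the mass of a small shell around it. This ratio is a difference of Franz--Parisi potentials \cite{FP95}. With no bottleneck it is at most $e^{o(n)}$, so the tilted measure $\nu$ is still carried by near-optimal states.

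\medskip\noindent\textbf{A detector.} A state and its shell look alike at a typical edge. However, the graph contains a positive density of large subtrees that amplify the difference, so that the state sends the largest possible message to the root and the shell sends the smallest. We build these subtrees from error-correcting trees, in the spirit of von Neumann \cite{vN56}, and from long paths that feed independent samples into an average. The main difficulty is that the local law of a near-optimal configuration is unknown. We only know that its two sides across an edge are within a bounded factor of being independent. Lemma~\ref{lem:decouple} upgrades this to approximate independence across a long path.

\medskip\noindent\textbf{Condensation.} Switching the root edges of such subtrees changes the weight of one state by $e^{\Theta(a)}$ relative to other states. The numbers of switched and unswitched copies are nevertheless comparable, uniformly in $a$. This forces $\nu$ to concentrate on a single state. A cavity computation as in \cite{ASS03} then contradicts Theorem~\ref{thm:RS}.

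\subsection{Further related literature and discussion}
The model is expected to have continuous replica symmetry breaking, so the overlap barrier criterion of Ben Arous and Jagannath \cite{BJ18} is not expected to apply. Sellke \cite{Sel25} used gapped states to prove exponential slow mixing of the Sherrington--Kirkpatrick model at very low temperature, and \cite{MS25} carried that method to sparse graphs. For the Sherrington--Kirkpatrick model, a stretched-exponential lower bound is now known at every temperature below the critical one, even from typical initial states \cite{OAI26}. Our bound is exponential, but it concerns the worst initial state.

Bauerschmidt, Bodineau and Dagallier \cite{BBD25} asked whether Kawasaki dynamics becomes slow at the same threshold. We do not treat conservative dynamics here. Our switching identities are in the spirit of the Ghirlanda--Guerra identities and of Panchenko's invariance principle \cite{Pan13}. Theorem~\ref{thm:RS} is a rigorous form of the instability of the replica symmetric solution on the Bethe lattice, studied by Mottishaw \cite{Mot87}.

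\paragraph{Organization} Section~\ref{sec:main} proves Theorem~\ref{thm:main}, assuming Theorems~\ref{thm:RS} and~\ref{thm:detector} and Proposition~\ref{prop:rigid}. Section~\ref{sec:detector} proves Theorem~\ref{thm:detector}. Section~\ref{sec:rest} proves Proposition~\ref{prop:rigid} and Theorem~\ref{thm:RS}.

\paragraph{Notation} We write $\nu[f]=\int f\,d\nu$, and $R(\sigma,\tau)$ for the overlap, that is, the average of $\sigma_v\tau_v$ over the vertices. The letter $C$ denotes constants that depend only on $d$ and $\beta$. Terms $o(1)$ refer to $n\to\infty$ with all other parameters fixed.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Near-optimal configurations and their types}
Let $\GG_{N,K}$ be the configuration model on $N$ vertices with $d$ half-edges each, in which all but $K$ half-edges are matched uniformly. The unmatched half-edges are \emph{holes}, and $\tau_h$ is the spin at the vertex that carries the hole $h$. A function of the graph is \emph{Lipschitz} if it changes by $O(1)$ when an edge is added or deleted, or an isolated vertex is added. Such a function has sub-Gaussian fluctuations of order $\sqrt N$ \cite{Wor99}. By the standard coupling, its means under $\GG_{N,K}$ and $\GG_{n,0}$ differ by $O(|N-n|+K)$.

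Define
\[
B_\eta(G)=\max\big\{\log\big(\mu_G(A)/\mu_G(\partial_\eta A)\big):A\neq\emptyset,\ A\cap(-A)=\emptyset\big\}.
\]
These sets have mass at most $1/2$, and one edge changes $B_\eta$ by at most $2\beta$. The graph $\GG_{n,0}$ is simple with probability bounded away from zero. By concentration, it therefore suffices to show that $\liminf\E B_\eta/n>0$ for some $\eta$. We assume the contrary. Then along a subsequence there are $\eta_n\to0$, with $\eta_nn\geq1$, such that
\begin{equation}\label{eq:NB}
\E B_{\eta_n}(\GG_{n,0})\leq o(n).
\end{equation}
From now on $n$ runs along this subsequence, which we thin when convenient. Unless stated otherwise, $G\sim\GG_{N,K}$ with $N=n+o(n)$ and $K\asymp n^{1/4}$.

\medskip\noindent\textbf{Types.} A \emph{$k$-type} is an automorphism-invariant law of $k$ spin configurations on the $d$-regular tree. A tuple $\bt$ of $k$ configurations on $G$ has an empirical type $\hat\cP$. For a local event $E$, the number $\hat\cP(E)$ is the count of embeddings into $G$ of the relevant ball for which $E$ occurs, normalized as in a $d$-regular graph of large girth. Fix a metric $D(\cP,\cP')=\sum_Ec_E|\cP(E)-\cP'(E)|$, where the sum runs over local events. The weights $c_E>0$ are so small that $nD(\hat\cP,\cP)$ is Lipschitz in $G$ and changes by $O(1)$ under a spin flip. After thinning,
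\[
I(\cP)=-\lim n^{-1}\E\log\mu_G^{\otimes k}\big[e^{-nD(\hat\cP,\cP)}\big]
\]
exists for all $k$ and $\cP$. It does not depend on the choice of $N$ and $K$. We call $\cP$ \emph{admissible} if $I(\cP)=0$. A random tuple is \emph{heavy} if, outside an event of probability $o(1)$, its conditional law given $G$ has density at most $e^{o(n)}$ with respect to $\mu_G^{\otimes k}$.

\begin{lemma}\label{lem:types}
\begin{enumerate}[(a)]
\item The admissible $k$-types form a compact set. With high probability, the empirical type of a heavy tuple is within $o(1)$ of this set.
\item If $\cP$ is admissible and $\delta_n\to0$ slowly enough, then a sample from $\nu_G\propto\mu_G^{\otimes k}e^{-\delta_nnD(\hat\cP,\cP)}$ is heavy and its empirical type tends to $\cP$. We say that $\nu_G$ \emph{realizes} $\cP$.
\item Admissibility is preserved by dropping a coordinate or changing its sign. One may also replace a coordinate by several copies, each of which has the original joint type with the other coordinates.
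\end{enumerate}
\end{lemma}
\begin{proof}
The function $I$ is $1$-Lipschitz. If $I(\cP)>0$, then by concentration a neighborhood of $\cP$ has exponentially small $\mu_G^{\otimes k}$-mass with high probability. Compactness gives (a). If $I(\cP)=0$, the normalizing constant in (b) is $e^{-o(\delta_nn)}$, which gives (b). For (c), realize the type, draw the copies independently from their conditional law, and apply (a).
\end{proof}

\noindent\textbf{Switching.} A function $U(G,\bt)$ is \emph{slowly varying} if changing an edge, adding an isolated vertex or flipping a spin changes it by $o(1)$, uniformly. Let $\nu_G\propto\mu_G^{\otimes k}e^U$ with such a $U$. If $G'$ differs from $G$ in boundedly many edges, then
\begin{equation}\label{eq:jac}
\frac{\nu_{G'}(\bt)}{\nu_G(\bt)}=(1+o(1))\frac{w(\bt)}{\nu_G[w]},\qquad w(\bt)=\prod_{i\leq k}\frac{W_{G'}(\tau^i)}{W_G(\tau^i)}.
\end{equation}
A \emph{switch} replaces two edges $xy,x'y'$ by $xy',x'y$. It is an involution that preserves the law of the graph. For a switch, $|\log w|\leq4\beta k$. Put $C_k=e^{8\beta k}$.

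Deleting an edge of the regular tree leaves two \emph{half-trees}. In each of them every vertex has $d-1$ children.

\begin{lemma}\label{lem:cut}
Let $\cP$ be an admissible $k$-type, and let $A,B$ be local events on the two sides of an edge. Then $C_k^{-1}\cP(A)\cP(B)\leq\cP(A\cap B)\leq C_k\cP(A)\cP(B)$.
\end{lemma}
\begin{proof}
Realize $\cP$. A switch turns a pair of distant occurrences of $(A,B)$ and $(A',B')$ into occurrences of $(A,B')$ and $(A',B)$. By \eqref{eq:jac}, $\cP(A\cap B)\cP(A'\cap B')\leq C_k\cP(A\cap B')\cP(A'\cap B)$. Now let two of the four events be trivial.
\end{proof}
In particular, let $\cC$ be an event and $f\geq0$ a function on a half-tree, and let $B$ be an event outside it. Then
\begin{equation}\label{eq:cond}
C_k^{-2}\,\cP(f\mid\cC)\leq\cP(f\mid\cC,B)\leq C_k^2\,\cP(f\mid\cC).
\end{equation}

\noindent\textbf{Classes and messages.} A \emph{class} is a local event on a half-tree, together with a finite set of \emph{boundary} vertices that cuts the root off from infinity. The \emph{message} $y(\tau)$ is the mean root spin in the Ising model on the finite tree above the boundary, when the boundary spins are those of $\tau$. It is computed recursively from the children of each vertex by
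\[
y=\Psi(y_1,\dots,y_{d-1}),\qquad\Psi(y_1,\dots,y_j)=-\tanh\sum_{i\leq j}\atanh(\theta y_i).
\]

\noindent\textbf{The cavity step.} Let $H\sim\GG_{N,K+2d}$ and choose $2d$ of its holes at random. Joining them in pairs gives $\GG_{N,K}$. It multiplies the weight by a product $z_{\rm e}$ of $d$ factors $1-\theta\tau_h\tau_{h'}$. Attaching them to two new vertices multiplies the weight by a product $z_{\rm v}$ of two factors $z(\tau_{h_1},\dots,\tau_{h_d})$. This gives $\GG_{N+2,K}$ conditioned on an event of probability $1-o(1)$. The conditioning can be undone by $O(1)$ edge changes, so it changes the mean of a Lipschitz function by $o(1)$. For example,
\begin{equation}\label{eq:cav}
\E\log Z_{\GG_{N+2,K}}-\E\log Z_{\GG_{N,K}}=\E\log\mu_H[z_{\rm v}]-\E\log\mu_H[z_{\rm e}]+o(1).
\end{equation}
Both factors are multilinear and even. If $m=(m_h)$ has empirical law $\pi$, then the average of $\log z_{\rm v}(m)-\log z_{\rm e}(m)$ over the choice of holes is $2\cB(\pi)+o(1)$.

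\subsection{The detector and its rigidity}
Given four classes $\cL,\cL',\cR_+,\cR_-$, a \emph{test pair} consists of two edges. The first joins half-trees of classes $\cL$ and $\cR_-$, and the second joins half-trees of classes $\cL'$ and $\cR_+$. Under a type, the two edges are sampled independently, conditionally on these events. Let $y_\cL,y_{\cL'},y_+,y_-$ be the four messages of $\tau$. After summing over the spins above the boundaries, exchanging $\cR_+$ with $\cR_-$ multiplies the weight of $\tau$ by
\begin{equation}\label{eq:r}
r(\tau)=\frac{(1-\theta y_\cL y_+)(1-\theta y_{\cL'}y_-)}{(1-\theta y_\cL y_-)(1-\theta y_{\cL'}y_+)}.
\end{equation}

\begin{theorem}\label{thm:detector}
There are an integer $k\geq4$ and $D_0>0$, depending only on $d$ and $\beta$, such that for every $p>0$ there is $c>0$ with the following property. For all small enough $\xi,\rho>0$ there exist:
\begin{itemize}
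\item an admissible $k$-type $\cQ$ with coordinates $\lambda=(\alpha,\sigma,\sigma',\sigma'')$, where $\alpha$ has $k-3$ coordinates;
\item a functional $\vphi(\tau)$, which is the mean of a local function of $(\alpha,\sigma,\tau)$ that is odd in $\tau$, and a number $\vphi_\star>1$ such that $\vphi(\sigma')=\vphi(\sigma'')=\vphi_\star$ under $\cQ$;
\item four classes $\cL,\cL',\cR_\pm$ that depend only on $(\alpha,\sigma)$ and have positive probability.
\end{itemize}
For every admissible type $\cP$ of $(\lambda,\tau)$ with marginal $\cQ$, a test pair satisfies:
\begin{enumerate}[(D1)]
\item $|\log r|\leq D_0+\xi$ always;
\item $\cP|\log r+D_0|\leq\xi$ if $\vphi(\tau)\geq\vphi_\star-\rho/2$;
\item $\cP|\log r-D_0|\leq\xi$ if $\vphi_\star-4\rho\leq\vphi(\tau)\leq\vphi_\star-3\rho/2$;
\item $\cP(\log r<-D_0+c)\leq p$ if $|\vphi(\tau)|\leq\vphi_\star-3\rho/2$.
\end{enumerate}
\end{theorem}

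We call $\lambda$ a \emph{label}. On $G$, we write $\vphi_\lambda(\tau)$ for the empirical version of $\vphi$. We call $\tau$ \emph{central} if $\vphi(\tau)\geq\vphi_\star-4\rho$. The next result says that all central configurations belong to nearly the same state.

\begin{proposition}\label{prop:rigid}
The objects in Theorem~\ref{thm:detector} also have the following properties.
\begin{enumerate}[(a)]
\item Suppose an admissible type contains $(\alpha,\sigma)$, distributed as under $\cQ$, and three further coordinates $\tau,\tau',\tilde\tau$ with $\tau,\tau'$ central. Then $|R(\tau,\tilde\tau)-R(\tau',\tilde\tau)|\leq C\sqrt\rho$.
\item Let $\omega\sim\nu_G$ be a heavy tuple containing $(\alpha,\sigma)$, whose empirical type tends to its law under $\cQ$. Suppose $\nu_{G'}\leq J\nu_G$ whenever $G$ and $G'$ differ in at most $2d$ edges. Let $\kappa,\kappa'$ be measures of the form $\propto\mu_Ge^{U(G,\omega,\cdot)}$ with $U$ slowly varying. Suppose their samples are heavy jointly with $\omega$, and central with high probability. Put $m_h=\kappa[\tau_h]$. Then the following two quantities have mean at most $CJ\sqrt\rho+o(1)$.
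\begin{enumerate}[(i)]
\item The total variation distance between the $\kappa'$-law of the spins at $2d$ random holes and the product law with means $m_h$.
\item $|\kappa'_{G'}[\tau_v]-\Psi(m_{h_1},\dots,m_{h_d})|$. Here $v$ is a random vertex, $h_1,\dots,h_d$ are random holes, and $G'$ is obtained by detaching $v$ from its neighbors and attaching it to these holes.
\end{enumerate}
\end{enumerate}
\end{proposition}

\subsection{The tilted measure}
Put $p=C_k^{-5}/32$ and let $c$ be given by Theorem~\ref{thm:detector}. We choose large numbers $b,a_0,a_1$ and then small numbers $\xi,\rho$, in this order. Each is chosen in terms of the previous ones.

Choose $\eps_n\to0$ with $\eps_n\geq n^{-1/10}$ so that $\eps_nn$ bounds three quantities: the left side of \eqref{eq:NB}, the number $-\E\log\mu_G^{\otimes k}[e^{-nD(\hat\cP,\cQ)}]$ for $N=n$, and $|\E\log Z_G-NF|$ for $n\leq N\leq2n$. Let $\delta=\eps_n^{1/3}$, and let $w_n$ be an even integer with $w_n\sim\eps_n^{2/3}n$. Then $\eps_nn\ll w_n\ll\delta n$. We consider $N\in[n,n+w_n]$. The estimates below hold along every such sequence $N$, and hence uniformly.

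For a label $\lambda$, define the masses of its \emph{shell} and its \emph{core} by
\[
K_1(\lambda)=\mu_G\big[e^{-\delta n\dist(\vphi_\lambda,[\vphi_\star-3\rho,\vphi_\star-2\rho])}\big],\qquad K_2(\lambda)=\mu_G\big[e^{-\delta n(\vphi_\star-\vphi_\lambda)_+}\big].
\]
Let $\kappa_1^\lambda,\kappa_2^\lambda$ be the corresponding normalized measures. For $a\in[0,a_1]$ set
\[
\nu_G(\lambda)=e^{-\Omega}\mu_G^{\otimes k}(\lambda)\,e^{-\delta nD(\hat\cP,\cQ)+\mathfrak h(\sigma')}K_2(\lambda)^{b+a}K_1(\lambda)^{-a},\qquad f(N,a)=\E\big[\Omega+(k+b)\log Z_G\big],
\]
where $\Omega$ normalizes $\nu_G$.

Here $\mathfrak h=n^{1/3}\sum_{j\geq1}2^{-j}x_jg_j$ is the usual perturbation. The $g_j$ are independent centered Gaussian fields with covariance $R^j$, computed on the first $n$ spins, and the $x_j$ are i.i.d.\ uniform on $[1,2]$. We have $\E\max|\mathfrak h|=O(n^{5/6})$. For fixed $(x_j)$, the logarithm of the partition function has fluctuations $O(\sqrt n)=o(n^{2/3})$. By \cite[Theorem 3.2]{Pan13}, the overlaps $R_{ij}$ of the coordinates $\sigma'$ of independent labels satisfy the Ghirlanda--Guerra identities. That is, for bounded functions $\Phi$ of the overlaps of $l$ labels and for continuous $\psi$,
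\begin{equation}\label{eq:GG}
\E[\Phi\,\psi(R_{1,l+1})]=\frac1l\,\E[\Phi]\,\E[\psi(R_{12})]+\frac1l\sum_{i=2}^l\E[\Phi\,\psi(R_{1i})]+o(1).
\end{equation}
In \eqref{eq:GG} the expectations are conditional on $(x_j)$, and the error is $o(1)$ on average over $(x_j)$.

As in \eqref{eq:jac}, a bounded change of edges with weight ratio $w$ gives
\begin{equation}\label{eq:jac2}
\frac{\nu_{G'}(\lambda)}{\nu_G(\lambda)}=(1+o(1))\frac{\Gamma(\lambda)}{\nu_G[\Gamma]},\qquad\Gamma(\lambda)=w(\lambda)\,\kappa_2^\lambda[w]^{b+a}\,\kappa_1^\lambda[w]^{-a}.
\end{equation}
Here $w(\lambda)$ is the product of $w$ over the $k$ coordinates of $\lambda$.

The next lemma is the only place where we use \eqref{eq:NB}.

\begin{lemma}\label{lem:tilt}
We have $f(n,a)=(k+b)nF+o(w_n)$ and $f(n+w_n,0)\leq(k+b)(n+w_n)F+o(w_n)$. Labels drawn from $\nu_G$, together with samples from their cores and shells, are heavy. The empirical type of a label tends to $\cQ$. With high probability, core samples have $\vphi_\lambda\geq\vphi_\star-o(1)$, and shell samples have $\vphi_\lambda$ within $o(1)$ of $[\vphi_\star-3\rho,\vphi_\star-2\rho]$.
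\end{lemma}
\begin{proof}
Consider first $\GG_{n,0}$. The set $A=\{\vphi_\lambda>\vphi_\star-2\rho\}$ is disjoint from $-A$. On $\partial_{\eta_n}A$ we have $\vphi_\lambda\in[\vphi_\star-3\rho,\vphi_\star-2\rho]$, so $\mu_G(A)\leq e^{B_{\eta_n}}K_1$. Outside $A$, the integrand of $K_2$ is at most that of $K_1$. Hence the Lipschitz function $B'=\max_\lambda\log(K_2/K_1)$ has mean at most $O(\eps_nn)$. This gives the upper bounds on $f$, since
\begin{equation}\label{eq:density}
\log\frac{\nu_G(\lambda)}{\mu_G^{\otimes k}(\lambda)}\leq-\Omega-\delta nD(\hat\cP,\cQ)+b\log K_2(\lambda)+aB'+\max|\mathfrak h|.
\end{equation}

For $N=n$, with probability $1-O(\eps_n)$ the set of labels with $D(\hat\cP,\cQ)\leq3\eps_n$ has mass at least $e^{-3\eps_nn}$. Such labels have $\vphi_\lambda(\sigma')\geq\vphi_\star-O(\eps_n)$. By Fubini in the coordinate $\sigma'$, at least half of this mass is on labels with $K_2\geq e^{-O(\eps_nn)}$. As $K_1\leq1$, we obtain $\E\Omega\geq-O(\eps_nn)$.

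For $N\leq n+w_n$, the Lipschitz property now gives $\Omega\geq-O(w_n)$ and $B'\leq O(w_n)$ with high probability. By \eqref{eq:density}, a typical label has $\delta nD(\hat\cP,\cQ)=O(w_n)$ and $K_2\geq e^{-O(w_n)}$. It then also has $K_1\geq e^{-B'}K_2\geq e^{-O(w_n)}$. The remaining claims follow because $w_n\ll\delta n$.
\end{proof}

\subsection{Condensation}
In this subsection $a=a_0$. Say that a label $\tilde\lambda$ is \emph{far} from $\lambda$ if
\[
\kappa_2^{\tilde\lambda}\big(|\vphi_\lambda|\leq\vphi_\star-3\rho/2\big)\geq1/2.
\]
Let ${\rm far}(\lambda)$ be the $\nu_G$-mass of such labels. Put $t=(1+c/8)^{-a_0/2}$, and take $a_0$ large enough that $t\leq p$.

\begin{proposition}\label{prop:condense}
For $\lambda\sim\nu_G$, and uniformly in $(x_j)$, we have $\PP({\rm far}(\lambda)\leq t)\geq8p$ for large $n$.
\end{proposition}
\begin{proof}
Draw $G$, then $\lambda\sim\nu_G$, and then a uniform test pair for $\lambda$. Let $G'$ be the graph in which $\cR_+$ and $\cR_-$ are exchanged, and put $\cJ=\nu_{G'}(\lambda)/\nu_G(\lambda)$. The switch is a bijection between test pairs and exchanged pairs, and the empirical type of $\lambda$ tends to $\cQ$. Hence, by Lemma~\ref{lem:cut},
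\begin{equation}\label{eq:count}
\lim\E\cJ=\frac{\cQ(\cL,\cR_+)\,\cQ(\cL',\cR_-)}{\cQ(\cL,\cR_-)\,\cQ(\cL',\cR_+)}\geq C_k^{-4}.
\end{equation}

We bound $\cJ$ from above using \eqref{eq:jac2}. The core and shell of any label are slowly varying tilts of $\mu_G$. Summing over the spins above the four boundaries therefore gives $\kappa[w]=(1+o(1))\kappa[r]$ for each such measure $\kappa$. By Lemmas~\ref{lem:types} and~\ref{lem:tilt}, we may apply (D1)--(D4) to their samples, up to errors $o(1)$. This gives three facts.
\begin{itemize}
\item Every label has $\kappa_2[r]\geq e^{-D_0-\xi}$ and $\kappa_1[r]\leq e^{D_0+\xi}$, by (D1).
\item With probability $1-O(\sqrt\xi)$, the label $\lambda$ has $\kappa_2[r]\leq e^{-D_0+\sqrt\xi}$ and $\kappa_1[r]\geq e^{D_0-\sqrt\xi}$, by (D2) and (D3).
\item Let $\tilde\lambda$ be far from $\lambda$. By (D4) and Markov's inequality, with probability at least $1-2p$ over the test pair its core gives mass at least $1/4$ to $\{\log r\geq-D_0+c\}$. In that case $\kappa_2^{\tilde\lambda}[r]\geq e^{-D_0}(1+c/8)$.
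\end{itemize}
By Markov's inequality again, with probability at least $1-4p$ the last bound holds for at least half of the far mass.

The factors $w(\lambda)$ of different labels have ratio at most $C_k$. So, for $\xi$ small, on the event in the second item we have $\cJ\leq2C_k$. If moreover ${\rm far}(\lambda)>t$ and half of the far mass satisfies the last bound, then
\[
\cJ\leq2C_k\cdot\frac{2}{t}\,(1+c/8)^{-a_0}=4C_kt.
\]
Finally, $\cJ\leq e^{C(b+a_0)}$ always. Comparing with \eqref{eq:count} and using $C_k^{-4}/(2C_k)=16p$, we get
\[
16p\leq\PP({\rm far}(\lambda)\leq t)+4p+2t+e^{C(b+a_0)}\sqrt\xi+o(1).
\]
The claim follows for $\xi$ small.
\end{proof}

Write $m_h(\lambda)=\kappa_2^\lambda[\tau_h]$ and $M_v(\lambda)=\kappa_2^\lambda[\tau_v]$ for the core magnetizations at holes and at vertices. Norms and inner products of such vectors are normalized as averages.

\begin{lemma}\label{lem:pure}
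For independent labels $\lambda,\tilde\lambda\sim\nu_G$,
\[
\E\min_{s=\pm1}\|m(\lambda)-s\,m(\tilde\lambda)\|_1\leq\frac{C}{\log(1/t)}+e^{C(b+a_0)}\rho^{1/8}+o(1).
\]
\end{lemma}
\begin{proof}
Let $q$ be the value of $R(\sigma',\sigma'')$ under $\cQ$, and let $\tilde\sigma'$ be the coordinate $\sigma'$ of $\tilde\lambda$. Proposition~\ref{prop:rigid}(a) lets us exchange central configurations of either label inside an overlap. Hence, with high probability,
\begin{equation}\label{eq:overlaps}
\|M(\lambda)\|_2^2=q+O(\sqrt\rho),\qquad R(\sigma',\tilde\sigma')=\langle M(\lambda),M(\tilde\lambda)\rangle+O(\sqrt\rho).
\end{equation}
Suppose $\tilde\lambda$ is not far from $\lambda$. Then half of its core samples $\tau$ are, up to sign, also central for $\lambda$. For these, $|R(\sigma',\tau)|=q+O(\sqrt\rho)$ and $R(\sigma',\tau)=R(\sigma',\tilde\sigma')+O(\sqrt\rho)$. Thus $\big||R(\sigma',\tilde\sigma')|-q\big|\leq C_0\sqrt\rho$ for a constant $C_0$.

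Let $\psi$ be continuous with values in $[0,1]$, equal to $0$ when $||R|-q|\leq C_0\sqrt\rho$ and to $1$ when $||R|-q|\geq2C_0\sqrt\rho$. Let $Y$ be the average of $\psi(R(\sigma',\tilde\sigma'))$ over $\tilde\lambda$, and let $x=\E Y$. We have just shown that $Y\leq{\rm far}(\lambda)+o(1)$ with high probability. Apply \eqref{eq:GG} with $\Phi=\prod_{i=2}^l(1-\psi(R_{1i}))$ and drop the nonnegative sum. This gives
\[
\E(1-Y)^l\leq(1-x/l)\,\E(1-Y)^{l-1}+o(1),
\]
and so $\E(1-Y)^l\leq l^{-x}+o(1)$. For $l=\lfloor1/t\rfloor$, Proposition~\ref{prop:condense} shows that the left side is at least $p$. Hence $x\leq C/\log(1/t)+o(1)$, on average over $(x_j)$.

Let $E$ be the event $||R(\sigma',\tilde\sigma')|-q|\leq2C_0\sqrt\rho$, and let $s$ be the sign of this overlap. Then $\PP(E^c)\leq x$. On $E$, \eqref{eq:overlaps} gives $\|M(\lambda)-sM(\tilde\lambda)\|_2\leq C\rho^{1/4}$.

Now perform the rewiring in Proposition~\ref{prop:rigid}(b)(ii). It is an involution, and it does not affect $E$ or $s$. By \eqref{eq:jac2}, it distorts the law of $(G,\lambda,\tilde\lambda,v)$ by a factor of at most $e^{C(b+a_0)}$. Therefore
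\[
\E\Big[\one_E\Big|\sum_{i\leq d}u_{h_i}\Big|\Big]\leq e^{C(b+a_0)}\rho^{1/4}+o(1),\qquad u_h=\atanh(\theta m_h(\lambda))-s\atanh(\theta m_h(\tilde\lambda)).
\]
Given the graph and the labels, the $u_{h_i}$ are bounded and asymptotically i.i.d. So the second moment of their sum is at least $d\|u\|_2^2-o(1)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Apply the cavity step to the Lipschitz function $\Omega+(k+b)\log Z_G$. It gives
\[
f(N+2,a)-f(N,a)=\E\log\nu_H[\Gamma_{\rm v}]-\E\log\nu_H[\Gamma_{\rm e}]+o(1),
\]
where $\Gamma_{\rm v},\Gamma_{\rm e}$ are as in \eqref{eq:jac2} with $w=z_{\rm v},z_{\rm e}$. The factors $w(\lambda)$ lie in $[e^{-C},e^C]$. By Proposition~\ref{prop:rigid}(b)(i), we may replace both $\kappa_1^\lambda[w]$ and $\kappa_2^\lambda[w]$ by $w(m(\lambda))$. The total error is at most $e^{C(b+a_1)}\sqrt\rho+o(1)\leq1$. The powers $a$ then cancel, and for every $a\leq a_1$,
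\begin{equation}\label{eq:incr}
\Big|f(N+2,a)-f(N,a)-\E\log\nu_H\big[z_{\rm v}(m(\lambda))^b\big]+\E\log\nu_H\big[z_{\rm e}(m(\lambda))^b\big]\Big|\leq C.
\end{equation}

Put $g(a)=\big(f(n+w_n,a)-(k+b)(n+w_n)F\big)/w_n$. This is a convex function of $a$. Lemma~\ref{lem:tilt} gives $g(0)\leq o(1)$. Summing \eqref{eq:incr} over $N$ and using Lemma~\ref{lem:tilt} gives $g(a_1)\leq Cb$. If $a_1/a_0$ is large in terms of $b$, convexity yields $g(a_0)\leq1$.

For $a=a_0$ we use Lemma~\ref{lem:pure} and the fact that $z_{\rm v},z_{\rm e}$ are even. They let us replace $m(\lambda)$ in \eqref{eq:incr} by the vector of one fixed label sampled from $\nu_H$. The error is at most $e^{Cb}$ times the bound of that lemma. This is at most $1$ when $a_0$ is large and $\rho$ is small. Hence
\[
f(N+2,a_0)-f(N,a_0)\geq2b\,\cB_\star-C,\qquad\text{and so}\qquad g(a_0)\geq b(\cB_\star-F)-C.
\]
By Theorem~\ref{thm:RS}, $\cB_\star>F$. For $b$ large this contradicts $g(a_0)\leq1$. Thus \eqref{eq:NB} is impossible. \qed

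\section{Construction of the detector}\label{sec:detector}

\subsection{Decoupling along a path}
Consider a path $x_0,\dots,x_\ell$ in the tree, where $x_{j-1}$ is a child of $x_j$. Its \emph{foot} is the half-tree rooted at $x_0$. Its \emph{sides} are the half-trees rooted at the other $d-2$ children of each of $x_1,\dots,x_\ell$. Its \emph{top} is the complement of the half-tree rooted at $x_\ell$.

\begin{lemma}\label{lem:decouple}
For all $k$ and $\eta>0$, the following holds whenever $\ell$ is a large enough power of two. Let $\cP$ be an admissible $k$-type. Let $E$ be an intersection of local events, one on the foot and one on each side. Let $B,B'$ be local events on the top, and let $f$ be a local function on the foot with $|f|\leq1$. If all these events have positive probability, then
\[
|\cP(f\mid E,B)-\cP(f\mid E,B')|\leq\eta.
\]
\end{lemma}
The threshold for $\ell$ does not depend on the events, however rare they are.
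\begin{proof}
Let $\bt\sim\nu_G$ realize $\cP$. Choose a uniform occurrence $o$ of $E\cap B$ and an independent uniform occurrence $o'$ of $E\cap B'$. For odd $j<\ell$, switching the edges $x_jx_{j+1}$ of $o$ and $o'$ exchanges their lower parts. This is an involution, and it changes the numbers of occurrences by $O(1)$. Let $\cJ_j=w_j(\bt)/\nu_G[w_j]$ as in \eqref{eq:jac}, and put $\bar f=\cP(f\mid E,B)$. For every odd $j$ we get
\begin{equation}\label{eq:cov}
\cP(f\mid E,B')-\bar f=\E\big[(f(o)-\bar f)\,\cJ_j\big]+o(1).
\end{equation}

Draw $r$ more samples $\bt^1,\dots,\bt^r$ from $\nu_G$, and put $Y_j=w_j(\bt)/(r^{-1}\sum_iw_j(\bt^i))$. Then $\E|Y_j-\cJ_j|\leq C_k^2/\sqrt r$. Fix $r$ so that this is at most $\eta/8$.

Condition on $G$ and on all $r+1$ samples. They form a heavy tuple, so their empirical type is close to an admissible $(r+1)k$-type. The variable $Y_j$ depends only on the spins at $x_j,x_{j+1}$ in $o$ and $o'$. The conditioning events factor across each edge of the path. So, by Lemma~\ref{lem:cut}, for every even $i$ the joint law of $(Y_j)_{j<i}$ and $(Y_j)_{j>i}$ is at least $c'$ times the product of its marginals, up to $o(1)$. Here $c'>0$ depends only on $\beta$, $k$ and $r$. Consequently, any function of the first group and any function of the second have correlation at most $1-c'$.

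Let $V_l$ be the largest variance of a sum of $l$ consecutive variables $Y_j$. Splitting such a sum in the middle, as is usual for mixing sequences \cite{Bra05}, gives $V_{2l}\leq(4-2c')V_l$. Hence $V_l/l^2\to0$ along powers of two, at a rate that depends only on $\beta$, $k$ and $r$. The conditional mean of $f(o)$ is $\bar f+o(1)$. Average \eqref{eq:cov} over odd $j$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Reliable constants}
The map $\gamma(y)=-\Psi(y,\dots,y)$, with $d-1$ arguments, is increasing and concave on $[0,1]$. Its slope at $0$ is $(d-1)\theta>1$. Its iterates from any $y\in(0,1]$ therefore converge to a fixed point $y_\star>0$. Put $y_0=y_\star/2$, and call a message \emph{bad} if it is smaller than $y_0$.

Over an even number of levels, the recursion is increasing in each input. In the variables $\atanh y$, each step is $\theta$-Lipschitz in each input. So there is an even $j_0$ such that the root of a complete tree of depth $j_0$ is bad only if at least two of its $\Delta=(d-1)^{j_0}$ inputs are bad. In a tree of depth $ij_0$, a bad root then forces all inputs in one of at most $\Delta^{2\cdot2^i}$ sets of size $2^i$ to be bad. This gives the following Peierls bound.
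\begin{equation}\label{eq:peierls}
\text{If $\PP(\text{all inputs in $S$ are bad})\leq u^{|S|}$ for every $S$, then $\PP(\text{the root is bad})\leq(\Delta^2u)^{2^i}$.}
\end{equation}

To combine \eqref{eq:peierls} with \eqref{eq:cond}, we need an initial error that is small compared with the constant in \eqref{eq:cond}. That constant grows with the number of coordinates. The point of the next lemma is that this number does not depend on the error.

\begin{lemma}\label{lem:seed}
There is an integer $k_0$ with the following property. For every $\eps>0$ there are an admissible type $\cP$ of $(\alpha,\tau)$, where $\alpha$ has $k_0$ coordinates, and a class $\cC_0$ depending only on $\alpha$, such that $\cP(\cC_0)>0$ and $\cP(y(\tau)<y_0\mid\cC_0)\leq\eps$.
\end{lemma}
\begin{proof}
\emph{Step 1: a state with nonzero magnetizations.} Choose $N=n+o(n)$ so that the left side of \eqref{eq:cav} is at most $2F+o(1)$. Recall that $F<0$. In the graph $H$ of the cavity step, choose a uniform number in $\{1,\dots,\lfloor\sqrt K\rfloor\}$ and then that many random holes. Let $\omega$ be their spins in a sample from $\mu_H$, and put $m_h=\mu_H[\tau_h\mid\omega]$.

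By the pinning lemma \cite{Mon08,CKPZ18}, the spins at any fixed number of random holes are asymptotically independent under $\mu_H(\cdot\mid\omega)$. If $\E m_h^2$ tended to $0$, the right side of \eqref{eq:cav} would tend to $0$. So, by spin-flip symmetry, there are $c_0>0$ and a continuous function $\chi\in[0,1]$ of the empirical law $\pi$ of $(m_h)$ such that $\liminf\E\chi>0$, and $\chi=0$ unless $\pi([c_0,1])\geq c_0$.

\emph{Step 2: the local law.} Attach to $H$ a complete tree of depth $ij_0+L_0$, with $L_0$ even. Its leaves are the vertices of random holes, and its root is joined to one more hole. In the new graph $G$, this tree is a uniformly random embedding, up to $o(1)$ in total variation. Draw $\omega$ under $\mu_G$, and then draw $\alpha_1,\dots,\alpha_{k_0},\tau$ independently from $\mu_G(\cdot\mid\omega)$. This tuple is heavy, and attaching the tree changes $\pi$ by $o(1)$. So, for every event $E$ on the tree,
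\begin{equation}\label{eq:seedlaw}
\E[\chi\hat\cP(E)]=\E\big[\chi\,\cJ\,P_m^{\otimes(k_0+1)}(E)\big]+o(1).
\end{equation}
On the right, $\omega$ is drawn under $\mu_H$, and the holes are i.i.d. The law $P_m$ is the Ising measure on the tree when the hole spins are a priori independent with means $m_h$. The factor $\cJ$ is the likelihood ratio of $\omega$ between $G$ and $H$. Replacing one hole changes $\cJ$ by a factor of at most $e^{4\beta}$.

Call the subtrees of height $L_0$ \emph{blocks}. A block is bad for a configuration if its message, computed from the leaves, is bad. Let $\cC_0$ be the event that no block is bad for any $\alpha_j$, with the leaves as boundary. Let $Y$ be the $P_m$-probability that no block is bad, so that $\cC_0$ has probability $Y^{k_0}$.

\emph{Step 3: replacing blocks.} Let $b_f$ be the probability that block $f$ is bad when it is cut off from the rest of the tree. Given the spins outside a set of blocks, these blocks are independent. Each is bad with probability in $[b_f/\varkappa,\varkappa b_f]$, where $\varkappa=e^{2\beta}$.

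Put $\eps'=\gamma^{L_0}(1)-\gamma^{L_0}(c_0)$, which tends to $0$ as $L_0\to\infty$. Call a block \emph{positive} if all its leaves have $m_h\geq c_0$. The root magnetization of a positive block is at least $\gamma^{L_0}(c_0)$. It is the mean of the message, and the message never exceeds $\gamma^{L_0}(1)$. So a positive block has $b_f\leq C\eps'$.

Fix $\eps_1=1/(4\varkappa\Delta^2)$. Let $S'$ be a set of blocks with $b_f>\eps_1$, and replace each of them by a positive block. After flipping the odd levels, the model is ferromagnetic. By the FKG inequality, the probability that no block outside $S'$ is bad is increasing in the root magnetizations of the blocks in $S'$. Its logarithm is Lipschitz in each of them, and each of them decreases by at most $\eps'$. Therefore
\[
Y_{\rm old}\leq\big((1-\eps_1/\varkappa)e^{C\eps'}\big)^{|S'|}\,Y_{\rm new}.
\]
Choose $L_0$ so that the bracket is some $\vartheta<1$. When $\chi>0$, a random block is positive with probability at least $c_0^{n_0}$, where $n_0=(d-1)^{L_0}$. It follows that
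\[
\E\big[\chi\cJ Y^{k_0}\one\{b_f>\eps_1\text{ for all }f\in S'\}\big]\leq\big((e^{4\beta}/c_0)^{n_0}\vartheta^{k_0}\big)^{|S'|}\,\E[\chi\cJ Y^{k_0}].
\]
Choose $k_0$ so that the bracket here is at most $\varkappa\eps_1$. Note that $k_0$ does not depend on $i$.

For any set $S$ of blocks,
\[
P_m(\text{all blocks in $S$ are bad})\leq\sum_{S'\subset S}(\varkappa\eps_1)^{|S\setminus S'|}\one\{b_f>\eps_1\text{ for all }f\in S'\}.
\]
So under the weight $\chi\cJ Y^{k_0}$, the bound \eqref{eq:peierls} applies to $\tau$ with $u=2\varkappa\eps_1=1/(2\Delta^2)$. By \eqref{eq:seedlaw},
\[
\E[\chi\hat\cP(\cC_0,\,y(\tau)<y_0)]\leq2^{-2^i}\,\E[\chi\hat\cP(\cC_0)]+o(1).
\]
The expectation on the right is bounded away from zero. By Lemma~\ref{lem:types}(a), some admissible type has $\cP(\cC_0)>0$ and conditional error at most $2^{1-2^i}$. Take $i$ large.
\end{proof}

Set $k=k_0+3$ and $\eps_\star=1/(2\Delta^2C_{k+1}^2)$. Fix a type from Lemma~\ref{lem:seed} with $\eps=\eps_\star$, and let $\cP_0$ be its marginal on $\alpha$. From now on, all types are admissible and have this marginal. We apply \eqref{eq:cond} only to events that involve at most $k+1$ coordinates. We say that $\tau$ is \emph{clean} for a class $\cC$ if $\cP(y(\tau)<y_0\mid\cC)\leq\eps_\star$.

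\begin{lemma}\label{lem:constants}
Let $\cC$ be a class of positive probability that depends only on $\alpha$, and let $\zeta>0$. There are classes $\cC^+,\cC^-,\cC^0$ of positive probability, depending only on $\alpha$, whose messages always have modulus at most $y_\star+\zeta$. If $\tau$ is clean for $\cC$, these messages are within $\zeta$ of $y_\star$, $-y_\star$ and $0$, respectively, with probability at least $1-\zeta$. This holds conditionally on the class and on any event outside the half-tree.
\end{lemma}
\begin{proof}
Take a complete tree of depth $ij_0$ whose inputs are all of class $\cC$. By \eqref{eq:cond} and \eqref{eq:peierls}, its root is bad with conditional probability at most $2^{-2^i}$. Feed copies of this class into a complete tree of large even depth $L$. If no input is bad, the output lies in $[\gamma^L(y_0),\gamma^L(1)]$. Choosing $L$ and then $i$ large gives $\cC^+$. One more level gives $\cC^-$.

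For $\cC^0$ we use sufficiently accurate versions of $\cC^\pm$. If $d$ is odd, give the root equally many children of classes $\cC^+$ and $\cC^-$. If $d$ is even, take a long path in which every vertex has equally many sides of these two classes. All the classes have positive probability by Lemma~\ref{lem:cut}.
\end{proof}

\subsection{An exposed state}\label{sec:exposed}
Let $\zeta>0$ be small. Let $\cC_1=\cC_0^+$ be the class from Lemma~\ref{lem:constants} with accuracy $\zeta$, and put $\Lambda=1/\zeta$. Below, \emph{clean} means clean for $\cC_1$. We will choose a length $\ell$ and then an accuracy $\zeta_0$. Let $\cZ=\cC_1^0$ with accuracy $\zeta_0$.

A \emph{tap} is a path of length $\ell$ whose sides are all of class $\cZ$. Write $T$ for this event, and define
\[
\langle\tau,\tau'\rangle_T=\cP(\tau_{x_0}\tau'_{x_0}\mid T),\qquad S(\tau)=\cP\big(y(\tau)\mid T,\ \text{the foot is of class }\cC_1\big).
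\]
In $S$, the message is that of the foot. Let $\Theta$ be the maximum of $\langle\tau,\tau'\rangle_T+\Lambda S(\tau)+\Lambda S(\tau')$ over types of $(\alpha,\tau,\tau')$. Let $(\alpha,\sigma,\sigma')$ attain it. Add a copy $\sigma''$ of $\sigma'$ by Lemma~\ref{lem:types}(c), and call the resulting type $\cQ$. Put
\[
\vphi(\tau)=\langle\sigma,\tau\rangle_T+\Lambda S(\tau),\qquad\vphi_\star=\Theta-\Lambda S(\sigma).
\]
The conditioning events depend only on $\alpha$, so their probabilities are fixed by $\cP_0$. Thus $\vphi$ is the mean of a local function. It is odd in $\tau$, and $\vphi(\sigma')=\vphi(\sigma'')=\vphi_\star$.

Two copies of the configuration from Lemma~\ref{lem:seed} show that $\Theta\geq2\Lambda y_\star-C$. Also $S\leq y_\star+\zeta$ always. Hence $\vphi_\star>1$ for small $\zeta$, and $\vphi(\tau)\geq\vphi_\star-1$ implies $S(\tau)\geq y_\star-C\zeta$. Apply \eqref{eq:cond} to the nonnegative function $y_\star+\zeta-y$. For every event $B$ outside the half-tree, we obtain
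\begin{equation}\label{eq:centralclean}
\vphi(\tau)\geq\vphi_\star-1\quad\Longrightarrow\quad\cP\big(|y(\tau)-y_\star|\bigm|\cC_1,B\big)\leq C\zeta.
\end{equation}
In particular, central configurations are clean. None of these bounds depends on $\ell$ or $\zeta_0$.

\begin{lemma}\label{lem:circuit}
Given $\zeta$ and $\rho$, we can choose $\ell$ and $\zeta_0$, with $\theta^\ell+\ell\zeta_0\leq\rho$, for which there is a class $\cL$ as follows. It depends only on $(\alpha,\sigma)$, has positive probability, and its message always has modulus at most $y_\star+\zeta$. If $\tau$ is clean, then conditionally on $\cL$ and on any event outside the half-tree, with probability at least $1-\zeta$,
\[
|y(\tau)-y_\star|\leq\zeta\ \text{ if }\vphi(\tau)\geq\vphi_\star-\rho/2,\qquad|y(\tau)+y_\star|\leq\zeta\ \text{ if }\vphi(\tau)\leq\vphi_\star-3\rho/2.
\]
\end{lemma}
\begin{proof}
We use four kinds of feet. The first two are the events $\sigma_{x_0}=1$ and $\sigma_{x_0}=-1$, with boundary $\{x_0\}$, so that the message is $\tau_{x_0}$. The third is $\cC_1$. The fourth is $\cC_1^+$ with accuracy $\zeta_0$. Let $X_i$ be the mean message of a foot of kind $i$, given $T$ and the kind. For clean $\tau$,
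\[
\vphi(\tau)-\vphi_\star+\rho=\sum_{i\leq4}c_iX_i+O(\Lambda\zeta_0),
\]
where $c_1=\cQ(\sigma_{x_0}=1\mid T)$, $c_2=c_1-1$, $c_3=\Lambda$ and $c_4=-(\vphi_\star-\rho)/y_\star$. Kinds with $c_i=0$ are omitted. We have $\sum|c_i|\leq\bar\Lambda:=C\Lambda$.

A tap multiplies the message of its foot by $\theta^\ell$, up to an error $O(\zeta_0)$, provided all its side messages are within $\zeta_0$ of zero. A tap with one more vertex, again with sides of class $\cZ$, multiplies it by $-\theta^{\ell+1}$.

Take a complete tree of even depth $L$, with $n_1=(d-1)^L$ inputs. If $c_i>0$, let a fraction $\theta c_i/\bar\Lambda$ of the inputs be taps with feet of kind $i$. If $c_i<0$, let a fraction $|c_i|/\bar\Lambda$ be lengthened taps with such feet. The fractions are rounded, and the remaining inputs are of class $\cZ$. Fix a small $s_0>0$. For each large $\ell$, choose $L$ so that
\[
s:=n_1\theta^{L+\ell}\in[s_0/(d-1)^2,s_0].
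\]
This is possible since $(d-1)\theta>1$, and $n_1\to\infty$ as $\ell\to\infty$.

Condition on this whole structure and on any event outside it. For a given tap, the rest of the structure and the messages of all other feet lie in its top. By Lemma~\ref{lem:decouple}, its foot message therefore has conditional mean within $\rho/(20\bar\Lambda)$ of $X_i$, once $\ell$ is large. By Chebyshev's inequality for martingales, the weighted average of the foot messages concentrates as $n_1\to\infty$. Choose $\zeta_0$ very small in terms of $\ell$, so that by Lemma~\ref{lem:constants} all the zero constants are accurate. Then, with probability tending to $1$ as $\ell\to\infty$, the average input is
\[
\frac{\theta^{\ell+1}}{\bar\Lambda}\big(\vphi(\tau)-\vphi_\star+\rho+e\big),\qquad|e|\leq\rho/4.
\]

At height $j$ above the inputs, all messages are $O(\theta^\ell((d-1)\theta)^j)$. Linearizing $\Psi$ causes cubic errors, and these sum geometrically. So the output is $\theta^L$ times the sum of the inputs, up to $O(s^3)$. Take $s_0^2$ much smaller than $\rho/\bar\Lambda$. In the two cases of the lemma, the output is then at least $s_1$ or at most $-s_1$, respectively. Here $s_1>0$ does not depend on $\ell$.

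Finally, feed copies of this class into a complete tree of even depth $L'$, where $\gamma^{L'}(s_1)\geq y_\star-\zeta$ and $\gamma^{L'}(1)\leq y_\star+\zeta$. This is $\cL$. Since $L'$ does not depend on $\ell$, a union bound over the copies finishes the proof. The choices of $\ell$ and $\zeta_0$ used only $\rho$ and $\zeta$, so they can be made before $\cQ$ is defined.
\end{proof}

\subsection{Proof of Theorem \ref{thm:detector}}
Let $\cR_+$ be the complete tree of even depth $j$ whose inputs are of class $\cC_1$. Let $\cR_-$ be the class in which every child of the root is of class $\cR_+$. Define $\cL'$ from $\cL$ in the same way. Put $D_0=4\atanh(\theta y_\star^2)$.

Suppose $\tau$ is not clean. By \eqref{eq:cond}, each input of $\cR_+$ is bad with conditional probability at least $\eps_\star/C_{k+1}^2$, given the other inputs. Choose $j$, depending only on $p$, so that some input is bad with probability at least $1-p/3$. The other inputs are at most $y_\star+\zeta$. Hence there is $m_0>0$, depending only on $j$, such that for all small $\zeta$,
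\begin{equation}\label{eq:unclean}
\tau\text{ is not clean}\quad\Longrightarrow\quad\cP(y_+\leq y_\star-m_0)\geq1-p/3.
\end{equation}

We now take $\zeta$ small in terms of $\xi$ and $p$. All four messages have modulus at most $y_\star+\zeta$. So by \eqref{eq:r},
\begin{equation}\label{eq:logr}
|\log r|\leq2\atanh\big(\theta(y_\star+\zeta)|y_+|\big)+2\atanh\big(\theta(y_\star+\zeta)|y_-|\big).
\end{equation}
This gives (D1).

In the settings of (D2) and (D3), $\tau$ is clean, and \eqref{eq:centralclean} shows that $y_\pm$ is close to $\pm y_\star$ in mean. By Lemma~\ref{lem:circuit}, $(y_\cL,y_{\cL'})$ is close to $(y_\star,-y_\star)$ in the first case and to $(-y_\star,y_\star)$ in the second. Substituting in \eqref{eq:r} gives (D2) and (D3).

For (D4), note that $r$ is even in $\tau$ and that at most one of $\pm\tau$ is clean. If neither is clean, \eqref{eq:unclean} gives $|y_+|\leq y_\star-m_0$ with probability at least $1-2p/3$. Then \eqref{eq:logr} gives $\log r\geq-D_0+c$, with $c>0$ depending only on $m_0$.

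Otherwise we may assume that $\tau$ is clean and $-\tau$ is not. With probability at least $1-p$, the pair $(y_\cL,y_{\cL'})$ is within $O(\zeta)$ of $(-y_\star,y_\star)$ and $y_+\geq-y_\star+m_0$. In that case
\[
\log r=2\atanh(\theta y_\star y_+)-2\atanh(\theta y_\star y_-)+O(\zeta)\geq-D_0+c,
\]
after decreasing $c$ if necessary. \qed

\section{Remaining proofs}\label{sec:rest}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
\emph{Step 1: taps.} Consider a type containing $(\alpha,\sigma)$ and central coordinates $\tau_1,\dots,\tau_l$. Let $\bar\tau$ be their average, and let $\bar S$ be the average of the $S(\tau_i)$. The maximality of $\Theta$, applied to each pair, gives
\begin{equation}\label{eq:upper}
\|\bar\tau\|_T^2+2\Lambda\bar S\leq\Theta+O(\Lambda/l).
\end{equation}
By Lemma~\ref{lem:types}(c), replace $\sigma$ by $l'$ copies, with average $\bar\sigma$. In the same way, $\|\bar\sigma\|_T^2\leq\Theta-2\Lambda S(\sigma)+O(\Lambda/l')$. Moreover $\langle\bar\sigma,\bar\tau\rangle_T=\langle\sigma,\bar\tau\rangle_T$. Use $2\langle\bar\sigma,\bar\tau\rangle_T\leq\|\bar\sigma\|_T^2+\|\bar\tau\|_T^2$ together with centrality, and let $l'\to\infty$. This gives
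\begin{equation}\label{eq:lower}
\|\bar\tau\|_T^2+2\Lambda\bar S\geq\Theta-8\rho.
\end{equation}
Now take two groups of $l$ central coordinates. Apply \eqref{eq:upper} to each group and \eqref{eq:lower} to their union. The parallelogram law gives $\|\bar\tau-\bar\tau'\|_T^2\leq32\rho+O(\Lambda/l)$.

In the setting of (b), draw the two groups from $\kappa$ and $\kappa'$, and let $l\to\infty$. For the foot $x_0$ of a uniform tap, we obtain $\E(\kappa[\tau_{x_0}]-\kappa'[\tau_{x_0}])^2\leq32\rho+o(1)$. Let $\psi$ be a function with $|\psi|\leq1$, chosen independently of the tap. The same bound holds with $\kappa'$ replaced by the measure proportional to $(2+\psi)\kappa'$. Hence
\begin{equation}\label{eq:tap}
\E\big|\kappa'[\tau_{x_0}\psi]-\kappa[\tau_{x_0}]\,\kappa'[\psi]\big|\leq C\sqrt\rho+o(1).
\end{equation}

\emph{Step 2: holes.} Let $\psi$ depend on the spins at boundedly many random holes, and at a random vertex $v$ and its neighbors. Choose another random hole $h$ and a uniform tap. Detach the foot $x_0$ from $x_1$, and join $x_1$ to $h$ instead. Call the new graph $G'$. This operation is an involution that changes the number of taps by $O(1)$. So the law of its image is at most $J(1+o(1))$ times the original law.

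In $G'$, the vertex of $h$ is the foot of the tap. Therefore \eqref{eq:tap} holds for $\tau_h$ under $\kappa_{G'}$ and $\kappa'_{G'}$, with an extra factor $J$. Sum over the spins of $x_1,\dots,x_\ell$ and those above the boundaries of the sides. The weights in $G$ and $G'$ then have ratio
\[
(1+o(1))\frac{1-\theta\tau_{x_0}y}{1-\theta\tau_hy},
\]
where $y$ is the message sent from $x_1$ toward the foot. Central configurations are clean. So, by Lemma~\ref{lem:constants}, the mean of $|y|$ under $\kappa_{G'}$ and $\kappa'_{G'}$ is at most $CJ(\theta^\ell+\ell\zeta_0)+o(1)\leq CJ\rho+o(1)$. Returning to $G$, we get
\[
\E\big|\kappa'[\tau_h\psi]-m_h\kappa'[\psi]\big|\leq CJ\sqrt\rho+o(1).
\]
Induction on the number of holes proves (b)(i). It also shows that, up to the same error, the spins at these holes are independent of the spins at $v$ and its neighbors.

\emph{Step 3: vertices.} Detaching $v$ reweights $\kappa'$ by a bounded function of the spins at $v$ and its neighbors. By Step 2, the spins at $h_1,\dots,h_d$ remain nearly independent with means $m_{h_i}$. The spin $\tau_v$ becomes uniform and independent of the rest, up to $o(1)$. Attaching $v$ to the holes gives (b)(ii).

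\emph{Step 4: proof of (a).} Let $\omega=(\alpha,\sigma,\tilde\tau)$. Realize the given type as in Lemma~\ref{lem:types}(b), but with two separate penalties: one for the type of $(\omega,\tau)$ and one for that of $(\omega,\tau')$. Then the law of $\omega$ and the conditional laws $\kappa,\kappa'$ of $\tau,\tau'$ satisfy the assumptions of (b) with $J=C$. Apply (b)(ii) to both $\kappa$ and $\kappa'$, and undo the rewiring at the cost of another factor $J$. This gives $\E|\kappa[\tau_v]-\kappa'[\tau_v]|\leq C\sqrt\rho+o(1)$ for a uniform vertex $v$. Multiply by $\tilde\tau_v$ and average over $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RS}]
We use the one-step interpolation bound for regular graphs \cite{FLT03,LO18}; see also \cite{PT04,CLMS22}. It states that for every $\pi$ and $0<s<1$, with $y_i$ i.i.d.\ of law $\pi$,
\begin{equation}\label{eq:1RSB}
F\leq\frac1s\log\E\,z(y_1,\dots,y_d)^s-\frac d{2s}\log\E(1-\theta y_1y_2)^s.
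\end{equation}

The functional $\cB$ is weakly continuous, so it has a minimizer $\pi$. For the uniform law on $\{\pm\eps\}$, it equals $-\frac d4\theta^2((d-1)\theta^2-1)\eps^4+O(\eps^6)$. Hence $\cB_\star<0$ and $\pi\neq\delta_0$.

Put $e(x,y)=\log(1-\theta xy)$ and $f=\log z(y_1,\dots,y_d)$. Let $\hat y=\Psi(y_1,\dots,y_{d-1})$ have law $\hat\pi$. Then
\begin{equation}\label{eq:telescope}
f=\log z(y_1,\dots,y_{d-1})+e(\hat y,y_d).
\end{equation}
So the derivative of $\cB$ at $\pi$ in the direction $\varpi=\hat\pi-\pi$ is
\[
d\iint e\,d\varpi\,d\varpi=-d\sum_{j\geq1}\frac{\theta^j}{j}\Big(\int y^j\,d\varpi\Big)^2.
\]
By minimality this is nonnegative, and hence $\hat\pi=\pi$. The only Dirac fixed point is $\delta_0$, so the support of $\pi$ has at least two points. Since $\Psi$ is strictly monotone in each of its $d-1\geq2$ arguments, the support has at least three points.

As $s\to0$, the right side of \eqref{eq:1RSB} equals
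\[
\cB_\star+\frac s2\Big(\Var f-\frac d2\Var e(y_1,y_2)\Big)+O(s^2).
\]
Write the Hoeffding decompositions $f=\sum_Sf_S$ and $e=e_\emptyset+e_1(y_1)+e_1(y_2)+e_{12}(y_1,y_2)$. In \eqref{eq:telescope}, $\hat y$ has law $\pi$ and is independent of $y_d$. Therefore $f_{\{d\}}=e_1(y_d)$ and $\sum_{S\ni d}\|f_S\|^2=\|e_1\|^2+\|e_{12}\|^2$. By symmetry, $\sum_{|S|\geq2}|S|\,\|f_S\|^2=d\|e_{12}\|^2$. It follows that
\[
\Var f-\frac d2\Var e=-\sum_{|S|\geq3}\Big(\frac{|S|}2-1\Big)\|f_S\|^2.
\]

It remains to show that this is nonzero. With $u_i=\atanh(\theta y_i)$, we have
\[
f=\log\cosh\Big(\sum_iu_i\Big)-\sum_i\log\cosh u_i.
\]
Suppose all $f_S$ with $|S|\geq3$ vanish. Then all mixed third differences of $f$ vanish on the support. Let $u_1,u_2,u_3$ each range over two support values $u\neq u'$, and fix the remaining coordinates. The third derivative of $\log\cosh$ is odd and negative on $(0,\infty)$. So the third difference vanishes only if $\frac32(u+u')+\sum_{i\geq4}u_i=0$. This cannot hold for two different values of $u'$, and the support has three points. Hence the coefficient of $s$ is negative, and $F<\cB_\star$.
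\end{proof}

\end{document}
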